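\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\E}{\mathcal E}
\newcommand{\Eo}{\mathcal E^{\circ}}
\newcommand{\DDD}{\mathcal D}
\newcommand{\DE}{\mathcal D_{\mathcal E}}
\newcommand{\FFF}{\mathcal F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\PPP}{\mathcal P}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tdeg}{tdeg}

\title[Semigroups of endomorphisms]{Semigroups of endomorphisms, invariant subvarieties, and orbits}
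\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety over an algebraically closed field of characteristic $0$, and let $\E\subseteq\End(X)$ be a closed subsemigroup containing the identity. The tangent space $T_{\id}\E$ defines a space $\DE$ of vector fields on $X$. \name{Grosshans} and \name{Kraft} proved that, for linear $\E$, a closed subvariety is $\DE$-invariant if and only if it is $\E$-stable, and they left the general case open.

We show, for every $\E$, that $\DE$-invariance is equivalent to stability under the largest curve-connected subsemigroup through the identity. So the equivalence holds for all curve-connected $\E$. It can fail for irreducible $\E$. For curve-connected $\E$ we also show that the closure of the orbit $\E(x)$ is smooth in $x$, with tangent space $\DE(x)$, and that the first integrals are the rational functions on a smooth quotient.

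A second question of these authors is whether the orbits are constructible. They are if $\E$ is generated by one irreducible family through the identity. In general they are not, already for $X=\bk^2$, and any countable union of locally closed sets can occur as the part of an orbit lying in a hyperplane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the extent to which a semigroup of endomorphisms is controlled by its vector fields. Let $\bk$ be an algebraically closed field of characteristic $0$, let $X$ be an affine $\bk$-variety, and let $\E$ be a closed subsemigroup of the ind-variety $\End(X)$ with $\id\in\E$. Every $A\in T_{\id}\E$ gives a vector field $\xi_A$ on $X$, and these form a vector space $\DE$. A closed subvariety is \emph{$\DE$-invariant} if all $\xi_A$ are tangent to it. The smallest such subvariety through a point $x$ is denoted by $M(x)$.

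The main theorem of \name{Grosshans} and \name{Kraft} \cite[Theorem~3.8]{GK} treats \emph{linear} semigroups, those which form a vector space with respect to some embedding of $X$ into a vector space. It says that the orbit $\E(x)$ is then a vector space equal to $M(x)$, that $T_xM(x)=\DE(x)$, and that the $\DE$-invariant closed subvarieties are the $\E$-stable ones. Two questions are left open there. Does the last statement hold without linearity \cite[Section~3.3]{GK}? And are the orbits constructible \cite[Remark~3.4]{GK}? We answer both.

Denote by $\Eo$ the union of the irreducible algebraic subsets of $\E$ which contain $\id$. This is a subsemigroup, and it equals $\E$ exactly when $\E$ is curve-connected. Our main result needs no assumption on $\E$: \emph{a closed subvariety is $\DE$-invariant if and only if it is $\Eo$-stable; moreover, $M(x)$ is the closure of $\Eo(x)$, it is smooth in $x$, and $T_xM(x)=\DE(x)$} (Theorem~\ref{main.thm}). Thus the first question has a positive answer for every curve-connected $\E$. For ind-groups, curve-connected, connected and irreducible mean the same. Here the distinction matters: there is an irreducible closed $\E\subseteq\End(\bk^2)$ and a point of $\bk^2$ where all of $\DE$ vanishes, but which is not fixed by $\E$ (Proposition~\ref{irreducible.prop}).

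For groups, one moves the velocity of a curve back to the identity by a translation. This is not possible in a semigroup, where $\id$ may be the only invertible element. However, the Taylor series of a family of endomorphisms through $\id$ is invertible over the algebra of distributions of $\E$. This shows that the family solves a formal differential equation with coefficients in $\DE$ (Lemma~\ref{ODE.lem}), and the main theorem follows from that equation.

We then turn to the orbits. The points $y$ with $M(y)=M(x)$ form a smooth dense open subset $L(x)$ of $M(x)$, the \emph{leaf} of $x$. We show that \emph{$L(x)$ consists of the points which can be reached from $x$ by $\Eo$ and from which $x$ can be reached} (Theorem~\ref{leaves.thm}). On a dense open set the leaves are the fibers of a smooth morphism, and the rational functions on its target are the first integrals (Theorem~\ref{quotient.thm}). This extends \cite[Proposition~5.5]{GK} to all $\E$.

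It remains to describe the part of an orbit outside its leaf. If a semigroup is generated by one irreducible algebraic set containing $\id$, then its orbits are constructible (Proposition~\ref{constructible.prop}). But \emph{there is a curve-connected closed $\E\subseteq\End(\bk^2)$ with an orbit which is not constructible} (Proposition~\ref{plane.prop}). In fact, a non-empty set $\Sigma\subseteq\bk^n$ occurs in an orbit of the form $(\bk^n\times\bk^*)\cup(\Sigma\times\{0\})$ if and only if it is a countable union of locally closed subsets (Theorem~\ref{universal.thm}). Finally, $M(x)$ need not be unirational (Example~\ref{elliptic.exa}). So the assertion of \cite{GK} that the orbits are closed and are vector spaces is special to the linear case.

Besides \cite{GK}, the closest earlier result is due to \name{Furter} and \name{Kraft} \cite[Proposition~7.2.6]{FK}, who prove the equivalence of invariance and stability for connected ind-groups. Orbits of connected groups of automorphisms are open in their closure; see \cite[Proposition~2.4]{CKRS}. Logarithmic derivatives of curves in ind-groups are used by \name{Perepechko} and \name{Zaidenberg} \cite{PZ}, following earlier work of \name{Perepechko}. The passage from group-like to primitive elements is classical in the theory of formal groups \cite{Ca}. The distribution algebra of an ind-semigroup and the Lie bracket on its tangent space appear in \cite[Section~2]{Pre}; see also \cite{Mo}. We use no result of these two papers and prove what is needed.

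Quotients which separate \emph{very general} orbit closures, or very general minimal invariant subvarieties, were constructed by \name{Bell}, \name{Ghioca} and \name{Reichstein} \cite{BGR} and by \name{Bonnet} \cite{Bo}. For connected groups of birational maps there is a quotient on an open set \cite[Theorem~3.3]{RUS}. Our construction follows the same idea, due to \name{Rosenlicht}, of sending a point to the equations of its orbit closure. The leaves are algebraic counterparts of the integral manifolds of \name{Nagano} \cite{Na}, and related comparisons of semigroup orbits with group orbits occur in control theory \cite{AS,Mk}.

\section{Basic material}

\subsection{Notation}
Varieties are reduced, but not necessarily irreducible. For ind-varieties we refer to \cite{FK} and to the appendix of \cite{GK}. Unless stated otherwise, $\E\subseteq\End(X)$ is a closed subsemigroup containing $\id$. We fix a filtration $\E=\bigcup_n\E_n$ by closed affine subvarieties containing $\id$. A locally closed subset of some $\E_n$ is called \emph{algebraic}. Composition $\E\times\E\to\E$ and evaluation $\E\times X\to X$ are morphisms, and $T_{\id}\E=\bigcup_nT_{\id}\E_n$.

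For $A\in T_{\id}\E$ and $f\in\OOO(X)$, the value $(\xi_Af)(x)$ is the derivative of $\phi\mapsto f(\phi(x))$ along $A$. We abbreviate
\[
\DDD:=\DE=\{\xi_A\mid A\in T_{\id}\E\},\qquad \DDD(x):=\{\xi(x)\mid\xi\in\DDD\}\subseteq T_xX.
\]
The function $x\mapsto\dim\DDD(x)$ is lower semicontinuous. A subspace $W\subseteq\OOO(X)$ is \emph{$\DDD$-invariant} if $\xi W\subseteq W$ for all $\xi\in\DDD$. A closed subvariety is $\DDD$-invariant if and only if its ideal is \cite[Lemma~2.4]{GK}.

\subsection{Families and the semigroup $\Eo$}
\begin{defn}
A \emph{family} in $\E$ is a morphism $S\to\E$, $s\mapsto\phi_s$, where $S$ is a smooth irreducible variety with a base point $o$ such that $\phi_o=\id$. For $C\subseteq X$ we put $S(C):=\{\phi_s(c)\mid s\in S,\ c\in C\}$.
\end{defn}

By resolution of singularities, every irreducible algebraic subset of $\E$ through $\id$ is the image of a family. Hence $\Eo$ is the union of the images of all families. Two families $S,S'$ have a product $S\times S'\to\E$, $(s,s')\mapsto\phi_s\circ\phi'_{s'}$, whose image contains the images of both. It follows that $\Eo$ is a subsemigroup. Since two points of an irreducible variety lie on an irreducible curve, we have $\E=\Eo$ if and only if $\E$ is curve-connected.

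\begin{lem}\label{one-family.lem}
Let $C\subseteq X$ be irreducible and locally closed. Then $Z:=\overline{\Eo(C)}$ is irreducible and $\Eo$-stable, and $Z=\overline{S(C)}$ for some family $S$. In particular, $\Eo(C)$ contains a dense open subset of $Z$.
\end{lem}
\begin{proof}
The sets $\overline{S(C)}$ are irreducible, and any two of them lie in a third. So one of maximal dimension contains all the others and equals $Z$. Stability follows by continuity, and the last claim holds because $S(C)$ is constructible.
\end{proof}

\subsection{Determinantal ideals}
The following computation is standard; compare \cite{Se}.

\begin{lem}\label{minors.lem}
Let $\eta$ be a derivation of a commutative $\bk$-algebra $R$. Let $F\subseteq R$ be a subspace with $\eta F\subseteq F$, and let $\mathcal A$ be a space of derivations with $[\eta,\mathcal A]\subseteq\mathcal A$. For each $r$, the ideal generated by the determinants $\det(\alpha_if_j)_{1\le i,j\le r}$, where $\alpha_i\in\mathcal A$ and $f_j\in F$, is mapped to itself by $\eta$.
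\end{lem}
\begin{proof}
We have $\eta(\alpha_if_j)=[\eta,\alpha_i]f_j+\alpha_i(\eta f_j)$. Therefore $\eta\det(\alpha_if_j)$ is the sum of the $2r$ determinants obtained by replacing one $\alpha_i$ by $[\eta,\alpha_i]$ or one $f_j$ by $\eta f_j$.
\end{proof}

\section{Stability and invariance}

\subsection{Distributions}
Let $H_n$ be the space of linear forms on $\OOO(\E_n)$ which vanish on some power of the maximal ideal of $\id$. We have inclusions $H_n\subseteq H_{n+1}$, and we set $H:=\bigcup_nH_n$. If $u,v\in H_n$ and composition gives the morphism $m\colon\E_n\times\E_n\to\E_l$, define
\[
uv:=(u\otimes v)\circ m^*\in H_l.
\]
This makes $H$ an associative algebra whose unit $1$ is evaluation in $\id$. The multiplication of functions dualizes to a map
\[
\Delta\colon H\to H\otimes H,\qquad \Delta(u)(F\otimes F')=u(FF').
\]
Since $m^*$ is a ring homomorphism, $\Delta$ is a homomorphism of algebras. The equation $\Delta(u)=u\otimes1+1\otimes u$ is the Leibniz rule in the point $\id$. Hence
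\[\tag{$*$}
T_{\id}\E=\{u\in H\mid\Delta(u)=u\otimes1+1\otimes u\}.
\]

For $u\in H_n$ let $\rho(u)$ be the composition
\[
\OOO(X)\longrightarrow\OOO(\E_n)\otimes\OOO(X)\xrightarrow{\,u\otimes\id\,}\OOO(X),
\]
where the first map is the comorphism of the action. Then $\rho(1)=\id$ and $\rho(A)=\xi_A$ for $A\in T_{\id}\E$. From $(\phi\circ\psi)^*=\psi^*\circ\phi^*$ we get $\rho(uv)=\rho(v)\rho(u)$.

\begin{lem}\label{Lie.lem}
The space $\DDD$ is a Lie algebra of vector fields.
\end{lem}
\begin{proof}
As $\Delta$ is multiplicative, the right-hand side of $(*)$ is closed under commutators. Now apply $\rho$.
\end{proof}

\subsection{The differential equation of a family}
Let $S$ be a family, and let $t=(t_1,\ldots,t_k)$ be local parameters in $o$, so that $\OOO_{S,o}\subseteq\bk[[t]]$. Write $\partial_j:=\partial/\partial t_j$. For $f\in\OOO(X)$, the function $(s,x)\mapsto f(\phi_s(x))$ has a Taylor expansion
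\[
\widehat f=\sum_\alpha f_\alpha t^\alpha\in\OOO(X)[[t]],\qquad f_0=f.
\]
Everything in this section rests on the next lemma.

\begin{lem}\label{ODE.lem}
There are vector fields $\xi_{j,\alpha}\in\DDD$ such that
\[
\partial_j\widehat f=\sum_\alpha t^\alpha\,\widehat{\xi_{j,\alpha}f}\qquad\text{for all }f\in\OOO(X)\text{ and }j=1,\ldots,k.
\]
\end{lem}
\begin{proof}
Choose $n$ such that $\E_n$ contains the image of $S$. For $F\in\OOO(\E_n)$ expand $F(\phi_s)=\sum_\alpha g_\alpha(F)t^\alpha$. Then $g_\alpha\in H_n$, and the series $g:=\sum_\alpha g_\alpha t^\alpha\in H[[t]]$ satisfies $\widehat f=\rho(g)f$. Here $\rho$ and $\Delta$ are extended to power series coefficientwise.

Taylor expansion is multiplicative, which means that $\Delta(g)=g\otimes g$ in $(H\otimes H)[[t]]$. Since $g_0=1$, the series $g$ is invertible in $H[[t]]$. For $A_j:=(\partial_jg)g^{-1}$ we obtain
\[
\Delta(A_j)=(\partial_jg\otimes g+g\otimes\partial_jg)(g^{-1}\otimes g^{-1})=A_j\otimes1+1\otimes A_j.
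\]
By $(*)$, all coefficients $A_{j,\alpha}$ of $A_j$ belong to $T_{\id}\E$. Put $\xi_{j,\alpha}:=\rho(A_{j,\alpha})$. Applying $\rho$ to $\partial_jg=A_jg$ gives $\partial_j\rho(g)=\rho(g)\rho(A_j)$, and this is the claim.
\end{proof}

\begin{prop}\label{subspace.prop}
A subspace $W\subseteq\OOO(X)$ is $\DDD$-invariant if and only if $\phi^*(W)\subseteq W$ for all $\phi\in\Eo$. In particular, the zero set of a $\DDD$-invariant ideal is $\Eo$-stable.
\end{prop}
\begin{proof}
(a) Let $W$ be $\DDD$-invariant, and let $S$ be a family. We show by induction on $|\beta|$ that $f_\beta\in W$ for all $f\in W$. This is clear for $\beta=0$. If $\beta_j>0$, then Lemma~\ref{ODE.lem} expresses $\beta_jf_\beta$ as a finite sum of terms $(\xi f)_\gamma$ with $\xi\in\DDD$ and $|\gamma|<|\beta|$. These lie in $W$ by induction. Hence $f_\beta\in W$, because the characteristic is $0$.

Now let $f\in W$, and let $\ell$ be a linear form on $\OOO(X)$ which vanishes on $W$. The regular function $s\mapsto\ell(\phi_s^*f)$ on $S$ has the Taylor series $\sum_\beta\ell(f_\beta)t^\beta=0$. Since $S$ is irreducible, the function is zero. Thus $\phi_s^*f\in W$ for all $s$.

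(b) Conversely, assume that $W$ is stable under $\Eo$, and take $f$ and $\ell$ as before. The function $\phi\mapsto\ell(\phi^*f)$ vanishes on the irreducible components of $\E_n$ through $\id$, hence on a neighborhood of $\id$ in $\E_n$. So its differential $A\mapsto\ell(\xi_Af)$ is zero on $T_{\id}\E_n$ for every $n$. This gives $\xi_Af\in W$.
\end{proof}

\begin{cor}\label{loci.cor}
The following closed subsets are $\Eo$-stable:
\begin{enumerate}
\item the sets $\{x\in X\mid\dim\DDD(x)<r\}$ for $r\geq0$;
\item the singular locus of an irreducible $\DDD$-invariant closed subvariety $Z\subseteq X$.
\end{enumerate}
\end{cor}
\begin{proof}
It suffices to exhibit them as zero sets of $\DDD$-invariant ideals.

(1) By Lemma~\ref{Lie.lem} we can apply Lemma~\ref{minors.lem} with $F=\OOO(X)$ and $\mathcal A=\DDD$.

(2) Embed $X$ into $\bk^N$, and let $I\subseteq\OOO(\bk^N)$ be the ideal of $Z$. Every $\xi\in\DDD$ lifts to a derivation $\eta$ of $\OOO(\bk^N)$, and $\eta I\subseteq I$. Let $J$ be the ideal from Lemma~\ref{minors.lem} for $F=I$, $\mathcal A=\VF(\bk^N)$ and $r=N-\dim Z$. The image of $I+J$ in $\OOO(X)$ is $\DDD$-invariant. By the Jacobian criterion, its zero set is the singular locus of $Z$.
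\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main.thm}
Let $X$ be an affine variety, and let $\E\subseteq\End(X)$ be a closed subsemigroup containing $\id$.
\begin{enumerate}
\item A closed subvariety $Y\subseteq X$ is $\DE$-invariant if and only if it is $\Eo$-stable.
\item For every $x\in X$ we have $M(x)=\overline{\Eo(x)}$.
\item The variety $M(x)$ is smooth in $x$, and $T_xM(x)=\DE(x)$.
\end{enumerate}
In particular, if $\E$ is curve-connected, then the $\DE$-invariant closed subvarieties are exactly the $\E$-stable ones, and $M(x)=\overline{\E(x)}$.
\end{thm}
\begin{proof}
(1) Apply Proposition~\ref{subspace.prop} to the ideal of $Y$.

(2) The set $\overline{\Eo(x)}$ is the smallest closed $\Eo$-stable subset containing $x$. So the claim follows from (1).

(3) Put $M:=M(x)$ and $r:=\max_{y\in M}\dim\DDD(y)$. By Lemma~\ref{one-family.lem}, $M$ is irreducible. The maximum is attained in a smooth point $y$ of $M$, and $\DDD(y)\subseteq T_yM$. Hence $r\leq\dim M$.

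For the opposite inequality, choose a family $S$ such that $\mu\colon S\to M$, $s\mapsto\phi_s(x)$, is dominant. It induces an injection $\mu^*\colon\OOO(M)\to\bk[[t]]$, which sends $f|_M$ to $\widehat f(x)$. Let $f_1,\ldots,f_N$ generate $\OOO(X)$. The vectors $(\xi f_1,\ldots,\xi f_N)|_M$, $\xi\in\DDD$, span a subspace of $\bk(M)^N$ of dimension $r$. Their images under $\mu^*$ therefore generate a submodule $\Lambda\subseteq\bk[[t]]^N$ of rank $r$. Evaluating the formula of Lemma~\ref{ODE.lem} in $x$, we see that each vector
\[
(\partial_j\mu^*f_1,\ldots,\partial_j\mu^*f_N)
\]
is a limit of elements of $\Lambda$. It belongs to $\Lambda$, because submodules of $\bk[[t]]^N$ are closed by \name{Krull}'s intersection theorem. So the Jacobian matrix of $\mu$ has generic rank $\leq r$. In characteristic $0$ this rank equals $\dim M$. Thus $r=\dim M$.

By Corollary~\ref{loci.cor}, the singular locus of $M$ and the set $\{y\in M\mid\dim\DDD(y)<r\}$ are closed and $\Eo$-stable. Both are proper subsets of $M$, so by (2) neither contains $x$. Hence $M$ is smooth in $x$, and the subspace $\DDD(x)\subseteq T_xM$ has dimension $\dim M$.
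\end{proof}

\begin{rem}
A linear semigroup is curve-connected, and its orbits are closed, being images of linear maps. So Theorem~\ref{main.thm} contains \cite[Theorem~3.8]{GK}. It also contains the case of a closed connected subgroup of the automorphism group, by passing to its closure in $\End(X)$, or directly: the proof uses only that $\E$ is an affine ind-semigroup with unit acting on $X$.
\end{rem}

\begin{exa}
Let an algebraic group $G$ act on $X$, and let $\E=\End_G(X)$ be the closed semigroup of equivariant endomorphisms. The vector fields in $\DE$ are $G$-invariant \cite[Lemma~4.1]{GK}. Hence a closed subvariety which is tangent to all $G$-invariant vector fields is stable under $\End_G(X)^\circ$. For a $G$-module $X$ this is one half of \cite[Theorem~4.3]{GK}.
\end{exa}

\section{Leaves and first integrals}

\subsection{Leaves}
\begin{defn}
The \emph{leaf} of $x\in X$ is the set $L(x):=\{y\in X\mid M(y)=M(x)\}$.
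\end{defn}

Unlike the orbits, the leaves form a partition of $X$. For $y\in M(x)$ we have $M(y)\subseteq M(x)$ and $\dim M(y)=\dim\DDD(y)$. Therefore
\[
L(x)=\{y\in M(x)\mid\dim\DDD(y)=\dim M(x)\}.
\]
So $L(x)$ is open and dense in $M(x)$. By Theorem~\ref{main.thm}(3) it is smooth, with $T_yL(x)=\DDD(y)$ for all $y\in L(x)$.

\begin{thm}\label{leaves.thm}
For every $x\in X$ we have
\[
L(x)=\{y\in X\mid y\in\Eo(x)\text{ and }x\in\Eo(y)\}.
\]
In particular, every $\Eo$-stable subset of $X$ is a union of leaves, and $\Eo(x)$ contains an open neighborhood of $x$ in $M(x)$.
\end{thm}
\begin{proof}
The inclusion $\supseteq$ follows from Theorem~\ref{main.thm}(2). By symmetry, it remains to show that $L(x)\subseteq\Eo(x)$.

Put $M:=M(x)$, and let $U$ be the interior of $\Eo(x)$ in $M$. It is non-empty by Lemma~\ref{one-family.lem}. Assume that $B:=M\setminus U$ meets $L(x)$. Then we can find an irreducible component $B_1$ of $B$ and a point $b\in B_1\cap L(x)$ which lies on no other component. We will show that $B_1$ is $\Eo$-stable. This gives the contradiction $M=M(b)\subseteq B_1$.

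Let $S$ be a family, and consider
\[
\Psi\colon S\times M\to S\times M,\qquad(s,z)\mapsto(s,\phi_s(z)).
\]
The point $(o,b)$ is smooth and fixed by $\Psi$, and the differential of $\Psi$ in this point is invertible, because $\phi_o=\id$. So $\Psi$ is \'etale on an open neighborhood $\Omega$ of $(o,b)$. We may assume that $\Omega\cap(S\times B)\subseteq S\times B_1$.

If $(s,z)\in\Omega$ and $z\in U$, then $\phi_s\colon M\to M$ is \'etale in $z$. It therefore maps a neighborhood of $z$ in $U$ onto an open subset of $M$. This subset is contained in $\Eo(x)$, and so $\phi_s(z)\in U$. It follows that
\[
\Omega_1:=\Omega\cap\Psi^{-1}(S\times B_1)\subseteq S\times B_1.
\]
Now $\Omega_1$ contains $(o,b)$ and is \'etale over $S\times B_1$. Hence it has the same dimension as the irreducible variety $S\times B_1$, and is dense in it. We conclude that $\Psi(S\times B_1)\subseteq S\times B_1$, as required.
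\end{proof}

\begin{lem}\label{interior.lem}
Let $Z\subseteq X$ be closed and $\Eo$-stable, let $T\subseteq Z$ be a union of leaves, and let $U$ be the interior of $T$ in $Z$. Then $Z\setminus U$ is $\Eo$-stable, and $U$ is a union of leaves.
\end{lem}
\begin{proof}
The set $Z\setminus U$ is the closure of $Z\setminus T$, which is a union of leaves. Hence it is the closure of a union of sets $M(y)$, and these are $\Eo$-stable.
\end{proof}

\subsection{The quotient}
Let $Z\subseteq X$ be an irreducible closed $\Eo$-stable subvariety, for example an irreducible component of $X$. The \emph{first integrals} on $Z$ form the field
\[
\FFF_\DDD(Z):=\{f\in\bk(Z)\mid\xi f=0\text{ for all }\xi\in\DDD\}.
\]
We set $d(Z):=\max_{x\in Z}\dim\DDD(x)$.

\begin{thm}\label{quotient.thm}
There are a dense open subset $U\subseteq Z$ with $\Eo$-stable complement, a smooth variety $Q$, and a smooth surjective morphism $\pi\colon U\to Q$ with the following properties.
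\begin{enumerate}
\item For all $x\in U$ we have $\pi^{-1}(\pi(x))=L(x)=\Eo(x)\cap U$.
\item The map $\pi$ induces an isomorphism $\bk(Q)\xrightarrow{\sim}\FFF_\DDD(Z)$.
\item We have $\tdeg_\bk\FFF_\DDD(Z)=\dim Z-d(Z)$. In particular, all first integrals are constant if and only if $\Eo$ has a dense orbit in $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $R\subseteq Z\times Z$ be the closure of the union of the graphs of the maps $\phi|_Z$, $\phi\in\Eo$. Denote by $R_x\subseteq Z$ its fiber over $x$ under the first projection. Clearly $M(x)\subseteq R_x$. We claim that equality holds for general $x$.

As in Lemma~\ref{one-family.lem}, $R$ is irreducible, and there is a family $S$ for which $S\times Z\to R$, $(s,x)\mapsto(x,\phi_s(x))$, is dominant. The image contains a dense open subset $R'$ of $R$. Every component of $R_x$ has dimension at least $\dim R-\dim Z$. For general $x$, the fiber of $R\setminus R'$ has smaller dimension. So $R'_x$ is dense in $R_x$, and the claim follows from $R'_x\subseteq S(x)\subseteq M(x)$.

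(b) Choose a finite-dimensional subspace $P\subseteq\OOO(Z)$ such that the ideal of $R$ is generated by elements of $\OOO(Z)\otimes P$. Let $\varepsilon\colon Z\to P^*$ be the evaluation map, and define
\[
V_x:=\operatorname{span}\varepsilon(M(x))=\operatorname{span}\{\varepsilon(\phi(x))\mid\phi\in\Eo\}\subseteq P^*.
\]
The fiber $R_x$ is cut out by elements of $P$, and these vanish on $M(x)$. Hence
\[
M(x)\subseteq\varepsilon^{-1}(V_x)\subseteq R_x.
\]
Let $e$ be the maximal dimension of the spaces $V_x$. If $\varepsilon(\phi_1(x)),\ldots,\varepsilon(\phi_e(x))$ is a basis of $V_x$, then the same holds for all points near $x$. So the set where $\dim V_x=e$ is open, and on it $\pi(x):=V_x$ defines a morphism to the Grassmannian $\Gr_e(P^*)$.

(c) Let $T$ be the set of smooth points $x$ of $Z$ with $\dim V_x=e$ and $M(x)=\varepsilon^{-1}(V_x)$. It contains a dense open subset of $Z$, by (a) and (b). It is a union of leaves, by Corollary~\ref{loci.cor}(2) and because $V_x$ depends only on $M(x)$. By Lemma~\ref{interior.lem}, its interior $U_1$ is a union of leaves. On $U_1$, the space $V_x$ determines $M(x)$, and so the fibers of $\pi|_{U_1}$ are the leaves.

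By generic smoothness, there is a smooth dense open subset $Q$ of $\overline{\pi(U_1)}$ over which $\pi|_{U_1}$ is smooth and surjective. Let $U\subseteq U_1$ be its preimage. Then $Z\setminus U$ is $\Eo$-stable by Lemma~\ref{interior.lem}. The leaf $L(x)$ is closed in $U$, so it equals $M(x)\cap U$. Together with Theorem~\ref{leaves.thm} this proves (1).

(d) For $x\in U$ we have $\ker d\pi_x=T_xL(x)=\DDD(x)$. Thus $f\in\bk(Z)$ is a first integral if and only if it is annihilated by all $\bk(Q)$-derivations of $\bk(Z)$. This means that $f$ is algebraic over $\bk(Q)$. Since the fibers of $\pi$ are irreducible, $\bk(Q)$ is algebraically closed in $\bk(Z)$, and (2) follows. The fibers have dimension $d(Z)$, which gives (3).
\end{proof}

\begin{rem}
For a linear semigroup of endomorphisms of a vector space one can take for $P$ the linear functions. Then $\pi$ is the map $x\mapsto\E(x)$ of \cite[Section~5.2]{GK}, which is a quotient map on the whole set where $\dim\DDD(x)$ is maximal. In general $U$ has to be smaller than this set. For $\bk^*$ acting on $\bk^2$ with weights $1$ and $-1$, no morphism on $\bk^2\setminus\{0\}$ which is constant on the orbits separates the two axes.
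\end{rem}

\section{Constructibility of the orbits}

\subsection{A supply of closed semigroups}
Let $\PPP:=\{p\in\bk[z]\mid p(0)=1\}$. It is an ind-semigroup under multiplication, filtered by the affine spaces $\PPP_N$ of polynomials of degree $\leq N$. The multiplication map $\PPP_N^m\to\PPP_{Nm}$ is finite, since the substitution $p\mapsto z^Np(1/z)$ turns it into the multiplication of monic polynomials.

For an affine variety $Y$ we regard $\End(Y)\times\PPP$ as a closed subsemigroup of $\End(Y\times\bk^2)$, by setting
\[
(\psi,p)(y,w,z):=(\psi(y),\,p(z)w,\,z).
\]
On the stable subset $Y\times\{(0,0)\}$ the element $(\psi,p)$ acts as $\psi$.

\begin{lem}\label{closing.lem}
Let $\Gamma\subseteq\PPP$ be a closed subset containing $1$, and let $\sigma\colon\Gamma\to\End(Y)$ be a morphism with $\sigma(1)=\id$. Then the subsemigroup $\E\subseteq\End(Y)\times\PPP$ generated by the elements $(\sigma(p),p)$, $p\in\Gamma$, is closed.
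\end{lem}
\begin{proof}
Put $\Gamma_N:=\Gamma\cap\PPP_N$. The morphism
\[
\Gamma_N^N\to\End(Y)\times\PPP,\qquad(p_1,\ldots,p_N)\mapsto(\sigma(p_1)\circ\cdots\circ\sigma(p_N),\ p_1\cdots p_N)
\]
has a closed image, because its second component is finite. This image lies in $\E$. Since degrees add, it contains $\E\cap(\End(Y)\times\PPP_N)$. So this intersection is closed for every $N$.
\end{proof}

\subsection{Semigroups generated by one family}
\begin{prop}\label{constructible.prop}
Let $W\subseteq\End(X)$ be an irreducible closed algebraic subset containing $\id$, and let $\E$ be the semigroup generated by $W$, closed or not. Then $\E(C)$ is constructible for every constructible $C\subseteq X$.
\end{prop}
\begin{proof}
Embed $W$ as a closed subset into some $\PPP_N$, with $\id\mapsto1$. By Lemma~\ref{closing.lem} we may replace $X$ by $X\times\bk^2$ and $C$ by $C\times\{(0,0)\}$, and assume that $\E$ is closed. Clearly $\E=\Eo$.

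We argue by induction on the dimension of $Z:=\overline{\E(C)}$, and we may assume that $C$ is irreducible and locally closed. Let $U$ be the interior of $\E(C)$ in the irreducible variety $Z$. It is non-empty by Lemma~\ref{one-family.lem}. By Theorem~\ref{leaves.thm} and Lemma~\ref{interior.lem}, $B:=Z\setminus U$ is $\E$-stable. The set $C':=(C\cup W(U))\cap B$ is constructible, and
\[
\E(C)=U\cup\E(C'),
\]
because the right-hand side lies in $\E(C)$, contains $C$, and is stable under $W$. Since $\E(C')\subseteq B$ and $\dim B<\dim Z$, the set $\E(C')$ is constructible by induction.
\end{proof}

\subsection{Non-constructible orbits}
If $\E$ is curve-connected and $\dim M(x)\leq1$, then $\E(x)$ is open in $M(x)$ by Theorem~\ref{leaves.thm}. So the following example has the smallest possible dimension.

For $p,q\in\bk[y]$ with $p(0)=1$ and $q(0)=0$, define $\phi_{p,q}\in\End(\bk^2)$ by
\[
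\phi_{p,q}(a,y):=\bigl(p(y)\,a+q(y),\ y\,p(y)\bigr).
\]

\begin{prop}\label{plane.prop}
Let $\E$ be the set of those $\phi_{p,q}$ for which $q(y_0)\in\{1,\ldots,m\}$ whenever $y_0$ is a root of $p$ of multiplicity $m\geq1$. Then $\E$ is a curve-connected closed subsemigroup of $\End(\bk^2)$, and
\[
\E(0,1)=(\bk\times\bk^*)\cup\{(1,0),(2,0),(3,0),\ldots\}.
\]
In particular, this orbit is not constructible.
\end{prop}
\begin{proof}
(a) \emph{$\E$ is a semigroup.} Let $\phi_{p,q},\phi_{p_1,q_1}\in\E$, and put $h:=yp$. Then $\phi_{p_1,q_1}\circ\phi_{p,q}=\phi_{p_2,q_2}$, where
\[
p_2=p\cdot p_1(h),\qquad q_2=q\cdot p_1(h)+q_1(h).
\]
Let $y_0$ be a root of $p_2$. If $p(y_0)=0$, then $h(y_0)=0$. So $y_0$ has the same multiplicity in $p_2$ as in $p$, and $q_2(y_0)=q(y_0)$. Otherwise $h(y_0)$ is a root of $p_1$, whose multiplicity is at most that of $y_0$ in $p_2$, and $q_2(y_0)=q_1(h(y_0))$. In both cases the condition holds in $y_0$.

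(b) \emph{$\E$ is closed.} The maps $\phi_{p,q}$ form an affine subspace of $\End(\bk^2)$. Consider those with $\deg p,\deg q\leq N$. They are the image of the finite morphism
\[
(t_1,\ldots,t_N,q)\mapsto\phi_{p,q},\qquad p=\prod_i(1-t_iy).
\]
A point is mapped into $\E$ if and only if, for every $i$, either $t_i=0$, or there is a subset $J\subseteq\{1,\ldots,N\}$ containing $i$ such that
\[
t_j=t_i\ \text{ for all }j\in J,\qquad t_i^N\,q(1/t_i)=|J|\,t_i^N.
\]
These are polynomial equations. So the preimage of $\E$ is closed, and hence so is its image.

(c) \emph{$\E$ is curve-connected.} If $\phi_{p,q}\in\E$, then $t\mapsto\phi_{p(ty),q(ty)}$ is a curve in $\E$ which joins $\id$ to $\phi_{p,q}$.

(d) \emph{The orbit.} We have $\phi_{p,q}(0,1)=(q(1),p(1))$. If $p(1)=0$, then $q(1)$ is a positive integer. The point $(m,0)$ is obtained from $p=(1-y)^m$ and $q=my$. To obtain $(a,b)$ with $b\neq0$, take $p=1-(1-b)y$. If $p$ has a root $y_0$, then $y_0\neq0,1$. So there is a polynomial $q$ with $q(0)=0$, $q(1)=a$, and $q(y_0)=1$ in case $y_0$ exists.
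\end{proof}

Every orbit is the union of the countably many constructible sets $\E_n(x)$. The next theorem shows that, on the complement of the leaf, no further restriction holds in general.

\begin{thm}\label{universal.thm}
For a non-empty subset $\Sigma\subseteq\bk^n$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ is a countable union of locally closed subsets.
\item[(ii)] There is a curve-connected closed subsemigroup $\E\subseteq\End(\bk^{n+3})$ containing $\id$ which has the set
\[
(\bk^n\times\bk^*)\cup(\Sigma\times\{0\})\subseteq\bk^{n+1}\subseteq\bk^{n+3}
\]
as an orbit.
\end{enumerate}
\end{thm}
\begin{proof}
We have just seen that (ii) implies (i). Assume (i). Then $\Sigma=\bigcup_{m\geq1}\Sigma_m$ with $\Sigma_m=\{c\in Z_m\mid h_m(c)\neq0\}$, for closed subsets $Z_m\subseteq\bk^n$ and polynomials $h_m$. The set $T_m:=\{(c,u)\in Z_m\times\bk\mid u\,h_m(c)=1\}$ is closed in $\bk^{n+1}$ and projects onto $\Sigma_m$. Hence
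\[
C_m:=\{(t,v,u)\in\bk\times\bk^n\times\bk\mid t=0\ \text{ or }\ (v/t,u/t)\in T_m\}
\]
is a closed cone. Divide the monomials $z,z^2,\ldots$ into consecutive blocks of length $n+2$, and let $\lambda_m$ be a linear isomorphism from $\bk^{n+2}$ onto the span of the $m$th block. Then $\Gamma:=\bigcup_m(1+\lambda_m(C_m))$ is closed in $\PPP$.

Let $\sigma\colon\Gamma\to\End(\bk^n\times\bk)$ send $1+\lambda_m(t,v,u)$ to the endomorphism
\[
(a,y)\mapsto\bigl((1-ty)\,a+y\,v,\ (1-ty)\,y\bigr).
\]
This is the restriction of an affine-linear map on $\PPP$, and $\sigma(1)=\id$. Lemma~\ref{closing.lem} gives a closed semigroup $\E\subseteq\End(\bk^{n+3})$. It is curve-connected, because each generator is joined to $\id$ by a line in $\Gamma$. It acts on $\bk^{n+1}\times\{(0,0)\}$ through $\sigma$, and we determine the orbit of $(0,1)\in\bk^n\times\bk$.

The generators fix the hyperplane $y=0$ pointwise. A point $(a,y)$ with $y\neq0$ is mapped into this hyperplane only if $ty=1$, and then its image is $(v/t,0)\in\Sigma\times\{0\}$. So the orbit is contained in the set given in (ii).

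Conversely, let $(c,u)\in T_m$. The generator with parameters $(t,tc,tu)$ sends $(0,1)$ to $(tc,1-t)$. For $t=1$ this yields all points of $\Sigma\times\{0\}$. For $t\neq1$ it yields a point on each hyperplane $y=b\neq0$. The generators with $t=0$ act transitively on such a hyperplane, and the claim follows.
\end{proof}

\section{Two further examples}

\subsection{An irreducible semigroup}
We show that $\Eo$ cannot be replaced by $\E$ in Theorem~\ref{main.thm}, even if $\E$ is irreducible in the Zariski topology. We start from a grid of lines. Irreducible ind-varieties which are not curve-connected are well known; compare \cite[Example~1.6.5]{FK}.

\begin{prop}\label{irreducible.prop}
There is an irreducible closed subsemigroup $\E\subseteq\End(\bk^2)$ containing $\id$ such that the point $(1,1)$ is $\DE$-invariant, but not $\E$-stable.
\end{prop}
\begin{proof}
(a) For $N\geq1$ put $f_N:=b\prod_{i=1}^N(a-i)(b-i)\in\bk[a,b]$, and let $G_N\subseteq\bk^2$ be its zero set. The union $G:=\bigcup_NG_N$ consists of the vertical lines $a=1,2,\ldots$ and the horizontal lines $b=0,1,2,\ldots$. Define
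\[
\iota\colon G\to\PPP,\qquad\iota(a,b):=1+bz+a(z^2-z)+\sum_{N\geq1}f_N(a,b)\,z^{N+2}.
\]
The sum is finite, since $f_N$ divides $f_{N+1}$. Put $\Gamma:=\iota(G)$. The map $\iota$ is a closed embedding on each $G_N$, and $\Gamma\cap\PPP_{N+1}=\iota(G_N)$. So $\Gamma$ is closed. By Lemma~\ref{closing.lem}, with $Y$ a point, $\Gamma$ generates a closed subsemigroup $\E\subseteq\PPP\subseteq\End(\bk^2)$. An element $p\in\E$ sends $(1,1)$ to $(p(1),1)$. Since $\iota(0,1)=1+z$, this point is not fixed by $\E$.

(b) We show that $\E$ is irreducible. If $\Gamma$ is covered by two closed subsets, then one of them contains infinitely many vertical lines. It then contains all horizontal lines, and hence also all vertical ones. So $\Gamma$ is irreducible.

The product $AB$ of two irreducible subsets of $\PPP$ is irreducible. Indeed, if $AB\subseteq F_1\cup F_2$ with $F_i$ closed, then the two sets $\{p\in A\mid pB\subseteq F_i\}$ are closed in $A$ and cover it. Therefore $\E$ is an increasing union of irreducible sets, and so it is irreducible.

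(c) Let $W\subseteq\E\cap\PPP_N$ be irreducible and closed, with $1\in W$. It lies in the image of the finite multiplication map on $(\Gamma\cap\PPP_N)^N$. So it is the image of an irreducible closed subset $W'$. This subset contains $(1,\ldots,1)$, the only preimage of $1$. The only line of $G$ through $\iota^{-1}(1)=(0,0)$ is $b=0$. Hence each projection of $W'$ consists of polynomials $1+a(z^2-z)$.

It follows that $p(1)=1$ for all $p\in\Eo$. Thus $(1,1)$ is fixed by $\Eo$, and it is $\DE$-invariant by Theorem~\ref{main.thm}(1).
\end{proof}

\subsection{A leaf which is not unirational}
In the linear case the varieties $M(x)$ are vector spaces. In general, not even a birational version of this remains true.

\begin{exa}\label{elliptic.exa}
Let $A$ be an elliptic curve. By \cite[Lemme~1.5]{Jo}, there is a torsor $p\colon X\to A$ under a vector bundle $F$ such that $X$ is affine. We claim that $X$ is a single leaf for $\E=\End(X)$.

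Let $S\subseteq A$ be an affine neighborhood of $0$. Pull the torsor back along $S\times X\to A$, $(s,x)\mapsto s+p(x)$. The identity of $X$ is a section of the pull-back over $\{0\}\times X$. Since $S\times X$ is affine, the pull-back is isomorphic to a vector bundle, and the section extends. This gives a family with $p(\phi_s(x))=s+p(x)$. So $\DDD(x)$ maps onto $T_{p(x)}A$.

Moreover, every section $\tau$ of $p^*F$ gives the family $x\mapsto x+t\tau(x)$, $t\in\bk$. As $p^*F$ is generated by its sections, $\DDD(x)$ contains the tangent space of the fiber of $p$. Hence $\DDD(x)=T_xX$ for all $x$, which proves the claim. By Theorem~\ref{leaves.thm}, $\End(X)^\circ$ acts transitively on $X$. But $X$ dominates an elliptic curve, and so it is not unirational.
\end{exa}

\begin{thebibliography}{CKRS}

\bibitem[AS]{AS} F.~Albertini and E.~D.~Sontag, \emph{Discrete-time transitivity and accessibility: analytic systems}, SIAM J. Control Optim. \textbf{31} (1993), 1599--1622.

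\bibitem[BGR]{BGR} J.~P.~Bell, D.~Ghioca and Z.~Reichstein, \emph{On a dynamical version of a theorem of Rosenlicht}, arXiv:1408.4744.

\bibitem[Bo]{Bo} P.~Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, arXiv:math/0602274.

\bibitem[CKRS]{CKRS} S.~Cantat, H.~Kraft, A.~Regeta and I.~van Santen, \emph{On Ramanujam's theorem about finite dimensional groups of automorphisms}, arXiv:2605.13510.

\bibitem[Ca]{Ca} P.~Cartier, \emph{A primer of Hopf algebras}, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 537--615.

\bibitem[FK]{FK} J.-P.~Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem[GK]{GK} F.~Grosshans and H.~Kraft, \emph{Covariants, derivation-invariant subsets, and first integrals}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article Nr.~13.

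\bibitem[Jo]{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-Theory I, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[Mk]{Mk} A.~Mokkadem, \emph{Orbit theorems for semigroup of regular morphisms and nonlinear discrete time systems}, Bull. Soc. Math. France \textbf{123} (1995), 477--491.

\bibitem[Mo]{Mo} C.~Mokler, \emph{Integrating infinite-dimensional Lie algebras by a Tannaka reconstruction (Part I)}, arXiv:math/0409053.

\bibitem[Na]{Na} T.~Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan \textbf{18} (1966), 398--404.

\bibitem[Pre]{Pre} \emph{Infinite-dimensional algebraic varieties and proof of the Jacobian Conjecture}, preprint, arXiv:math/9912196 (cited only for the constructions in its Section~2).

\bibitem[PZ]{PZ} A.~Perepechko and M.~Zaidenberg, \emph{Solvability and nilpotence of ind-groups via tangent curves}, arXiv:2610.35418.

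\bibitem[RUS]{RUS} A.~Regeta, C.~Urech and I.~van Santen, \emph{Group theoretical characterizations of rationality}, arXiv:2409.07864.

\bibitem[Se]{Se} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\end{thebibliography}

\end{document}
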